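\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Cor}[Thm]{\sc Corollary}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\sc Definition}
\newtheorem{Rmks}[Thm]{\sc Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\dim_{\mathrm{nuc}}}
\newcommand{\rok}{\dim_{\mathrm{Rok}}}
\newcommand{\roks}{\dim^{\mathrm{s}}_{\mathrm{Rok}}}

\title{Rokhlin dimension via tower bases and height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Hirshberg, Winter and Zacharias, both in a stronger form. For a minimal homeomorphism of an infinite compact Hausdorff space we write down three Rokhlin towers explicitly; two suffice if the space is zero dimensional. This gives their bound $2n+1$ for the Rokhlin dimension on an $n$-dimensional space, and shows that finite covering dimension is not needed. We also estimate the nuclear dimension of a crossed product by an automorphism of finite Rokhlin dimension directly from the bases of its double towers. This removes the reduction to single towers and halves the constant.
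\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A Rokhlin tower for an automorphism is a list of orthogonal positive elements, each of which is moved approximately to the next. The automorphism has finite Rokhlin dimension if the unit can be written approximately as the sum of a bounded number of almost central towers, however tall these are required to be. Two questions arise at once:
\begin{enumerate}
\item[(i)] What do such towers say about the crossed product?
\item[(ii)] Do they exist for the systems of topological dynamics?
\end{enumerate}

Hirshberg, Winter and Zacharias introduced the notion in \cite{HWZ} and answered both. For an automorphism $\alpha$ of a separable unital $C^*$-algebra $\A$ they proved
\begin{equation}\label{eq:old-nuc}
\nd(\A\rtimes_\alpha\Z)\le 4(\rok(\alpha)+1)(\nd(\A)+1)-1
\end{equation}
\cite[Theorem~4.1]{HWZ}. Their topological Rokhlin theorem \cite[Theorem~6.1]{HWZ} says that if $\alpha$ is induced by a minimal homeomorphism of an infinite compact metrizable space $T$ with $\dim T\le n$, then the Rokhlin dimension with single towers satisfies
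\begin{equation}\label{eq:old-top}
\roks(C(T),\alpha)\le 2n+1 .
\end{equation}

The purpose of this note is to give simpler proofs of these two theorems. We prove \eqref{eq:old-top} with $\min\{2,2n+1\}$ on the right, and the bound $2$ holds for every infinite compact Hausdorff space $T$. We prove \eqref{eq:old-nuc} with $2$ in place of $4$. The first proof uses only elementary point set topology, and the second only the standard facts listed in the appendix. We do not treat the results of \cite{HWZ} on finite groups, genericity and $\mathcal Z$-stability.

The larger simplification concerns \eqref{eq:old-top}. The original proof, which appears only in the first arXiv version of \cite{HWZ}, analyzes the representations of orbit breaking subalgebras. Szab\'o \cite{Sza} found an easier route to finite Rokhlin dimension, which also covers free $\Z^m$-actions. Building on work of Lindenstrauss and Gutman, he puts boundaries of open sets in general position to obtain a tower of which boundedly many translates cover $T$. He then converts this cover into a partition of unity. More recently, Vaidyanathan \cite{Vai} showed by equivariant obstruction theory that the Rokhlin dimension of an automorphism with commuting single towers is at most $2$ whenever it is finite. For finite dimensional $T$ the bound $2$ therefore already follows by combining \cite{Sza} and \cite{Vai}.

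Our argument needs neither general position nor obstruction theory, and no control over how many translates cover $T$. We take one small open set and build one tall tower on it. Outside this set there is a continuous real valued \emph{height function}, which increases by $1$ at each step along an orbit. Read modulo $p$, it takes values in a circle, and a circle is covered by two families of $p$ disjoint arcs. These give the other two towers.

The height function is due to Lindenstrauss \cite[Lemma~3.3]{Lin}; see also \cite[Theorem~7.3]{Gut}. We include its short construction. Splitting the space into a tower and its complement goes back to Putnam \cite{Put}, and is how Guentner, Willett and Yu show that minimal $\Z$-actions on infinite compact spaces have dynamic asymptotic dimension one \cite[Theorem~3.1]{GWY}. Damping a tower and folding it modulo $p$ is used in \cite{HWZ,Sza}, and the two families of arcs appear in the treatment of irrational rotations in \cite{HWZ}. What we add is that these devices together give the whole theorem. We have not found the resulting dimension free statement in the literature.

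For \eqref{eq:old-nuc} the gain is more modest. We keep the plan of \cite{HWZ}, namely to compress the crossed product into $M_p(\A)$ and return by means of a row vector. As in Szab\'o, Wu and Zacharias \cite{SWZ}, we work with central sequences. The proofs in \cite{HWZ}, \cite[Theorem~1.10]{Sza} and \cite[Theorem~B]{SWZ} all start from single cyclic towers. To reach \eqref{eq:old-nuc} they must be preceded by the conversion of double towers into single ones \cite[Proposition~2.8]{HWZ}, which doubles the number of colors. We show that this step can be dropped. Only the base of each double tower is needed, together with one translate of it.

Section~\ref{sec:bases} recalls the definition of Rokhlin dimension and extracts these bases. Section~\ref{sec:nuc} proves the nuclear dimension estimate. Section~\ref{sec:top}, which depends only on Definition~\ref{def:rok}, proves the topological Rokhlin theorem. An appendix fixes notation and states the facts we quote.

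\section{Rokhlin towers and their bases}
\label{sec:bases}

\noindent
We begin with the definition from \cite[Definition~2.3]{HWZ}.

\begin{Def}\label{def:rok}
Let $\alpha$ be an automorphism of a unital $C^*$-algebra $\A$. We write $\rok(\alpha)\le d$ if for every finite set $F\subset\A$, every $p\ge1$ and every $\eps>0$ there are positive elements
\[
f^{(l)}_{r,j}\in\A\qquad(0\le l\le d,\quad r\in\{0,1\},\quad 0\le j\le p-1+r)
\]
for which the following relations hold to within $\eps$ in norm:
\begin{enumerate}
\item[(R1)] $f^{(l)}_{r,j}f^{(l)}_{r',j'}=0$ whenever $(r,j)\ne(r',j')$;
\item[(R2)] $\sum_{l,r,j}f^{(l)}_{r,j}=1$;
\item[(R3)] $\alpha(f^{(l)}_{r,j})=f^{(l)}_{r,j+1}$ for $0\le j\le p-2+r$;
\item[(R4)] $\alpha(f^{(l)}_{0,p-1}+f^{(l)}_{1,p})=f^{(l)}_{0,0}+f^{(l)}_{1,0}$;
\item[(R5)] $[f^{(l)}_{r,j},a]=0$ for $a\in F$.
\end{enumerate}
The index $l$ is called the color. If in each color one of the two towers $r=0$, $r=1$ can be taken to be zero, we write $\roks(\A,\alpha)\le d$.
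\end{Def}

When the towers with $r=1$ are zero we drop the index $r$. Then (R3) and (R4) say that $\alpha(f^{(l)}_j)$ is within $\eps$ of $f^{(l)}_{j+1}$ for all $j\in\Z/p\Z$.

The next lemma contains everything that Section~\ref{sec:nuc} uses about Rokhlin dimension.

\begin{Lemma}\label{lem:bases}
Let $\A$ be separable and unital, let $\rok(\alpha)\le d$, and let $p=2q$ be even. There are positive contractions $b_0,\dots,b_{2d+1}\in\A_\infty\cap\A'$ such that
\begin{enumerate}
\item[(a)] $b_k,\alpha(b_k),\dots,\alpha^{p-1}(b_k)$ are pairwise orthogonal for each $k$;
\item[(b)] $\Big\|1-\sum_{k=0}^{2d+1}\sum_{j=0}^{p-1}\sin^2(\pi j/p)\,\alpha^j(b_k)\Big\|\le\pi/p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Apply the definition with $\eps\to0$ and with finite sets increasing to a dense subset of $\A$. The resulting sequences are bounded by (R2). They define positive elements $f^{(l)}_{r,j}\in\A_\infty\cap\A'$ which satisfy (R1)--(R4) exactly. Put
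\[
b_{2l}=f^{(l)}_{0,0}+f^{(l)}_{1,0},\qquad b_{2l+1}=\alpha^{-q}(b_{2l}).
\]
Fix $l$, omit it from the notation, and write $b=b_{2l}$. By (R3) and (R4),
\begin{equation}\label{eq:orbit}
\alpha^j(b)=f_{0,j}+f_{1,j},\qquad\alpha^{j-p}(b)=f_{0,j}+f_{1,j+1}\qquad(0\le j<p).
\end{equation}
The first formula and (R1) give (a) for $b$, and hence also for $\alpha^{-q}(b)$.

Put $s_j=\sin^2(\pi j/p)$, so that $s_{j\pm q}=1-s_j$, $s_q=1$ and $s_p=0$. Reindexing the terms $\alpha^{j-q}(b)$ and then using \eqref{eq:orbit}, we get
\begin{align*}
\sum_{j=0}^{p-1}s_j\big(\alpha^j(b)+\alpha^{j-q}(b)\big)
&=\sum_{j=0}^{p-1}\alpha^j(b)+\sum_{j=q}^{p-1}(1-s_j)\big(\alpha^{j-p}(b)-\alpha^j(b)\big)\\
&=\sum_{r,j}f_{r,j}-f_{1,p}+\sum_{j=q}^{p-1}(1-s_j)(f_{1,j+1}-f_{1,j})\\
&=\sum_{r,j}f_{r,j}+\sum_{j=q+1}^{p}(s_j-s_{j-1})f_{1,j}.
\end{align*}
Now sum over $l$. By (R2) the first terms add up to $1$. Since $|s_j-s_{j-1}|\le\pi/p$, the second terms add up to an element between $-\pi/p$ and $\pi/p$, again by (R2). This is (b).
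\end{proof}

\section{Nuclear dimension of the crossed product}
\label{sec:nuc}

\noindent
Part (a) of Lemma~\ref{lem:bases} turns each base into an order zero map on $M_p(\A)$, and part (b) tells us how to compress the crossed product into $M_p(\A)$.

\begin{Thm}\label{thm:nuc}
Let $\A$ be a separable unital $C^*$-algebra with $\nd(\A)\le N$, and let $\alpha$ be an automorphism with $\rok(\alpha)\le d$. Then
\[
\nd(\A\rtimes_\alpha\Z)\le2(d+1)(N+1)-1 .
\]
\end{Thm}

\begin{proof}
Write $\B=\A\rtimes_\alpha\Z$. Let $p$ be even and take $b_0,\dots,b_{2d+1}$ from Lemma~\ref{lem:bases}. Put $\xi_j=\sin(\pi j/p)$ for $0\le j\le p$, and $\xi_j=0$ for all other integers $j$. Then $|\xi_j-\xi_{j-1}|\le\pi/p$ for all $j\in\Z$. Matrices and rows will be indexed by $0,\dots,p-1$. Define completely positive maps
\begin{align*}
\psi&:\B\to M_p(\A), & \psi(x)&=\big(\xi_i\xi_jE(u^{-i}xu^j)\big)_{i,j},\\
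\sigma_k&:M_p(\A)\to\B_\infty, & \sigma_k(y)&=v_kyv_k^*,
\end{align*}
where $v_k$ is the row $(u^jb_k^{1/2})_j$. The map $\psi$ is contractive because $\psi(1)=\mathrm{diag}(\xi_j^2)$. By Lemma~\ref{lem:bases}(a) we have $v_k^*v_k=\mathrm{diag}(b_k,\dots,b_k)$, a contraction which commutes with $M_p(\A)$. So $\sigma_k$ is contractive, and $\sigma_k(y)\sigma_k(z)=v_k(v_k^*v_k)yzv_k^*$ shows that it has order zero.

Let $a\in\A$ and $m\in\Z$. The element $E(u^{-i}au^{m+j})$ equals $u^{-i}au^i$ if $j=i-m$, and is zero otherwise. Hence
\[
\sigma_k\psi(au^m)=\Big(\sum_{i=0}^{p-1}\xi_i\xi_{i-m}\,\alpha^i(b_k)\Big)au^m .
\]
The $\alpha^i(b_k)$ are orthogonal contractions, so replacing $\xi_{i-m}$ by $\xi_i$ changes the bracket by at most $\pi|m|/p$. Lemma~\ref{lem:bases}(b) now gives
\[
\Big\|\sum_k\sigma_k\psi(au^m)-au^m\Big\|\le\frac{\pi}{p}\big(1+(2d+2)|m|\big)\|a\| .
\]
The elements $au^m$ span a dense subspace of $\B$, and $\|\sum_k\sigma_k\psi\|\le2d+2$ for every $p$. Given a finite set $F\subset\B$ and $\eps>0$, we can therefore fix $p$ so that $\|\sum_k\sigma_k\psi(x)-x\|<\eps$ for $x\in F$.

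Since $\nd(M_p(\A))\le N$, there are finite dimensional algebras $\mathcal F_0,\dots,\mathcal F_N$, c.p.c.\ maps $\eta_i:M_p(\A)\to\mathcal F_i$ and c.p.c.\ order zero maps $\varphi_i:\mathcal F_i\to M_p(\A)$ with $\sum_i\varphi_i\eta_i$ so close to the identity on $\psi(F)$ that
\[
\Big\|\sum_{k=0}^{2d+1}\sum_{i=0}^N(\sigma_k\varphi_i)(\eta_i\psi)(x)-x\Big\|<\eps\qquad(x\in F).
\]
Each $\sigma_k\varphi_i:\mathcal F_i\to\B_\infty$ is c.p.c.\ of order zero, so it lifts to a sequence of c.p.c.\ order zero maps $\mathcal F_i\to\B$. The last inequality remains true when each $\sigma_k\varphi_i$ is replaced by the $n$th term of its lift, for $n$ large. This is the required approximation, with $(2d+2)(N+1)$ order zero maps.
\end{proof}

\section{Minimal homeomorphisms}
\label{sec:top}

\noindent
In this section $h$ is a minimal homeomorphism of an infinite compact Hausdorff space $T$, and $\alpha(f)=f\circ h^{-1}$ for $f\in C(T)$. (That $T$ is infinite is implicit in \cite[Theorem~6.1]{HWZ}: a one point system has no tall towers.) We first construct Lindenstrauss' height function.

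\begin{Lemma}\label{lem:height}
For every nonempty open set $V\subset T$ there is a continuous function $t:T\to\R$ such that $\alpha(t)=t-1$ on $T\setminus V$. If $\dim T=0$, then $t$ can be chosen integer valued.
\end{Lemma}

\begin{proof}
Choose a continuous $g:T\to[0,1]$ which equals $1$ off $V$ and vanishes on a nonempty open set $W$. If $\dim T=0$, let $g$ be the indicator function of the complement of a nonempty clopen set $W\subset V$. By minimality and compactness, $T=W\cup h(W)\cup\dots\cup h^K(W)$ for some $K$. Since $\alpha^k(g)$ vanishes on $h^k(W)$, the terms with $k\ge K$ in
\[
t=\sum_{k\ge0}g\,\alpha(g)\cdots\alpha^k(g)
\]
are zero. So $t$ is continuous, and integer valued if $g$ is. Finally $t=g\cdot(1+\alpha(t))$, and $g=1$ off $V$.
\end{proof}

\begin{Thm}\label{thm:top}
We have $\roks(C(T),\alpha)\le2$, and $\roks(C(T),\alpha)\le1$ if $\dim T=0$. In particular, $\roks(C(T),\alpha)\le2n+1$ whenever $\dim T\le n$.
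\end{Thm}

\begin{proof}
Let $p\ge1$ and $\eps>0$ be given, and fix an integer $M>1/\eps$. As $h$ has no periodic points, there is a nonempty open set $U$ whose translates $h^k(U)$, $|k|\le M$, are pairwise disjoint. Choose a continuous $\phi:T\to[0,1]$ which vanishes off $U$ and equals $1$ on a nonempty open set $V$.

\smallskip
\emph{One tower over $U$.} Put $c_k=\max\{0,1-|k|/M\}$ for $k\in\Z$, and define
\[
f^{(2)}_j=\sum_{k\equiv j\ (\mathrm{mod}\ p)}c_k\,\alpha^k(\phi)\quad(j\in\Z/p\Z),
\qquad w=\sum_{j}f^{(2)}_j .
\]
The functions $\alpha^k(\phi)$, $|k|\le M$, are pairwise orthogonal. Hence so are the $f^{(2)}_j$, and we have $0\le w\le1$, with $w=1$ on $V$. Applying $\alpha$ replaces each coefficient $c_k$ by $c_{k-1}$. This changes only coefficients with $|k|\le M$, and each by at most $1/M$. Therefore
\[
\|\alpha(f^{(2)}_j)-f^{(2)}_{j+1}\|\le1/M,\qquad\|\alpha(w)-w\|\le1/M .
\]

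\smallskip
\emph{Two towers away from $V$.} Take $t$ from Lemma~\ref{lem:height} for the set $V$. Let $\Lambda(s)=\max\{0,1-2\,\mathrm{dist}(s,p\Z)\}$ for $s\in\R$, and define
\[
f^{(l)}_j=(1-w)\,\Lambda(t-j-l/2)\qquad(l\in\{0,1\},\ j\in\Z/p\Z).
\]
The $2p$ functions $s\mapsto\Lambda(s-j-l/2)$ are the tents of half-width $1/2$ centered at the points of $\frac12\Z/p\Z$. They add up to $1$, and those with the same $l$ are pairwise orthogonal. So the $f^{(l)}_j$ of each color are pairwise orthogonal, and the three towers add up to $(1-w)+w=1$. Moreover,
\[
f^{(l)}_{j+1}=(1-w)\,\Lambda(\alpha(t)-j-l/2)\qquad(l=0,1),
\]
because both sides vanish on $V$, and $\alpha(t)=t-1$ off $V$. Consequently
\[
\|\alpha(f^{(l)}_j)-f^{(l)}_{j+1}\|=\big\|(w-\alpha(w))\,\Lambda(\alpha(t)-j-l/2)\big\|\le1/M .
\]

Condition (R5) is automatic in $C(T)$, so $\roks(C(T),\alpha)\le2$. If $\dim T=0$, take $t$ integer valued. Then the tower of color $1$ is zero, and two towers remain.
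\end{proof}

The towers are still Rokhlin towers in any algebra which contains $C(T)$ unitally and equivariantly in its center. Theorem~\ref{thm:nuc} with $d=2$ therefore gives the following.

\begin{Cor}
Let $\beta$ be an automorphism of a separable unital $C^*$-algebra $\A$. Suppose that the center of $\A$ contains a unital copy of $C(T)$ on which $\beta$ agrees with $\alpha$. Then $\nd(\A\rtimes_\beta\Z)\le6\nd(\A)+5$.
\end{Cor}

\begin{Rmks}
(i) For $\A=C(T)$ this recovers the finiteness of the nuclear dimension of $C(T)\rtimes_\alpha\Z$ when $T$ is metrizable and finite dimensional. Toms and Winter \cite{TW} obtain the better bound $2\dim T+1$ by other means.

(ii) The bound $2$ holds, with the same proof, whenever $h$ has the marker property in place of minimality. This property says that for every $M$ the set $U$ in the proof can be chosen so that its translates cover $T$. Shrink a finite subcover and translate the pieces back into $U$. This gives an open set $W$ with $\overline W\subset U$ whose translates still cover $T$. Now take $V$ open with $\overline W\subset V\subset\overline V\subset U$, and choose $\phi$ and $g$ by Urysohn's lemma.

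(iii) In general the three towers cannot be replaced by two of the same height. Let $T=S^3$, which admits minimal homeomorphisms \cite{FH}, and suppose that there are two single towers of height $2$ for a small $\eps$. The function
\[
z=(f^{(0)}_0-f^{(0)}_1)+i\,(f^{(1)}_0-f^{(1)}_1)
\]
satisfies $|z|^2\ge\frac12(1-\eps)^2-8\eps$ and $\|\alpha(z)+z\|\le4\eps$. Since $S^3$ is simply connected, $z=|z|e^{i\theta}$ for a continuous real function $\theta$. The function $\alpha(\theta)-\theta$ is nonpositive at a maximum of $\theta$ and nonnegative at a minimum, so it vanishes at some point. At that point $|\alpha(z)+z|\ge|z|$, which is impossible for small $\eps$.
\end{Rmks}

\section*{Appendix: Crossed products and nuclear dimension}

\noindent
For unital $\A$, the crossed product $\B=\A\rtimes_\alpha\Z$ is generated by $\A$ and a unitary $u$ with $uau^*=\alpha(a)$. The canonical conditional expectation $E:\B\to\A$ is unital and completely positive, and $E(au^m)=0$ for $m\ne0$.

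We write $\B_\infty=\ell^\infty(\N,\B)/c_0(\N,\B)$, and regard $\B$ and $\A_\infty$ as subalgebras of $\B_\infty$. Conjugation by $u$ restricts to an automorphism of $\A_\infty\cap\A'$. It acts as $\alpha$ in each coordinate and is again denoted by $\alpha$.

A completely positive contractive (c.p.c.) map has \emph{order zero} if it sends orthogonal positive elements to orthogonal elements. Following \cite{WZ}, $\nd(\B)\le N$ means that for every finite $F\subset\B$ and $\eps>0$ there are finite dimensional $C^*$-algebras $\mathcal F_0,\dots,\mathcal F_N$, c.p.c.\ maps $\eta_i:\B\to\mathcal F_i$ and c.p.c.\ order zero maps $\varphi_i:\mathcal F_i\to\B$ such that $\|\sum_i\varphi_i\eta_i(x)-x\|<\eps$ for $x\in F$.

The proof of Theorem~\ref{thm:nuc} uses two standard facts.
\begin{enumerate}
\item $\nd(M_p(\A))=\nd(\A)$ for every $C^*$-algebra $\A$ and every $p$ \cite[Corollary~2.8]{WZ}.
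\item A c.p.c.\ order zero map from a finite dimensional $C^*$-algebra into a quotient $C^*$-algebra lifts to a c.p.c.\ order zero map \cite[Proposition~1.2.4]{Win}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{FH}
A.~Fathi and M.~R.~Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{GWY}
E.~Guentner, R.~Willett and G.~Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras}, Math. Ann. \textbf{367} (2017), 785--829.

\bibitem{Gut}
Y.~Gutman, \emph{Mean dimension and Jaworski-type theorems}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 831--850.

\bibitem{HWZ}
I.~Hirshberg, W.~Winter and J.~Zacharias, \emph{Rokhlin dimension and $C^*$-dynamics}, Comm. Math. Phys. \textbf{335} (2015), 637--670; arXiv:1209.1618.

\bibitem{Lin}
E.~Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{89} (1999), 227--262.

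\bibitem{Put}
I.~F.~Putnam, \emph{The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set}, Pacific J. Math. \textbf{136} (1989), 329--353.

\bibitem{Sza}
G.~Szab\'o, \emph{The Rokhlin dimension of topological $\Z^m$-actions}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 673--694.

\bibitem{SWZ}
G.~Szab\'o, J.~Wu and J.~Zacharias, \emph{Rokhlin dimension for actions of residually finite groups}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2248--2304.

\bibitem{TW}
A.~S.~Toms and W.~Winter, \emph{Minimal dynamics and K-theoretic rigidity: Elliott's conjecture}, Geom. Funct. Anal. \textbf{23} (2013), 467--481.

\bibitem{Vai}
P.~Vaidyanathan, \emph{Values of Rokhlin dimension for integer actions}, preprint (2026), arXiv:2611.07556.

\bibitem{Win}
W.~Winter, \emph{Covering dimension for nuclear $C^*$-algebras II}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4143--4167.

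\bibitem{WZ}
W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
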